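# Exact Minimax-Regret Dosage with Limited Trial Evidence, for Any Number of Doses and Graded Outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized trials test few of the doses that might be prescribed. Assuming that efficacy and adverse effects (AEs) weakly increase with dose, Manski (2023) gave an implicit description of the identification region for dose response. He found the minimax-regret (MMR) allocation analytically for three doses and proposed a grid approximation for more. This paper solves the problem exactly for any number of doses and trial arms, and it lets disease and AEs vary in severity. I show that the identification region factors across the gaps between tested doses, and that a summary of fixed size for each gap determines maximum regret. With arbitrary welfare and cost, the MMR allocation solves one linear program of size proportional to the number of doses. If cost increases with dose and the trial has a placebo arm, the allocation lies on an explicit curve indexed by one scalar. If welfare is also decreasing and supermodular, as in the additive and multiplicative models, I obtain it in closed form. In that case, diversifying dosage can at most halve the maximum regret of the best single dose.

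## 1. Introduction

### 1.1. Background

A typical confirmatory drug trial compares one positive dose with a placebo. A lower dose might keep most of the benefit at lower cost and with fewer AEs, but the trial does not test it. The trial is nonetheless informative about that dose if neither efficacy nor toxicity can fall as dose rises.

Manski (2023) studied this situation with doses $0,\ldots,T$ and binary indicators of disease and AEs. His Proposition 1 describes the identification region as the image of a polytope in $(T+2)^2$ latent probabilities. He found a clinician's MMR dose by solving $T(T+1)$ linear programs. For a planner who may divide a population among doses, he gave a formula when $T=2$. He regarded exact computation as infeasible when $T>2$.

The new difficulty with several untested doses is that their welfare levels are linked.

*Illustration*: Suppose every patient has the disease and no AE at dose 0, and an AE but no disease at dose $T$. At any one intermediate dose, everyone might have neither condition, or everyone might have both. But if everyone has neither at one dose, nobody can have both at any other. The separate bounds on welfare are therefore not jointly attainable, and they do not give maximum regret. □

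### 1.2. This Paper

I describe the identification region without latent variables and then solve both decision problems for every $T$. The main result, Proposition 5, is a closed-form MMR allocation. It assumes that cost increases with dose, that welfare is decreasing and supermodular, and that the trial has a placebo arm or meets a weaker condition. Proposition 4 drops the restriction on welfare and reduces the problem to a search over one scalar. A second scalar covers every trial design. Proposition 3 drops all three conditions and gives a small exact linear program. All results allow graded outcomes, an extension that Manski left for future research.

Section 2 states the problem. Section 3 studies identification and finds the states of nature that maximize regret. Section 4 derives MMR decisions and compares the clinician with the planner. Section 5 discusses extensions and what remains open.

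The closest work on allocation is Manski (2009), for two treatments, and Stoye (2007), for many treatments whose mean outcomes range over a product of intervals. My solution shares with theirs the idea of equalizing regret across the treatments in use. As the illustration shows, the present region is not a product of intervals. Yata (2021) and Montiel Olea, Qiu, and Stoye (2026) study partial identification with sampling error, but for a choice between two policies.

Monotone treatment response originates in Manski (1997). Recent extensions include Kurisu, Okamoto, and Otsu (2026), on outcomes that are random objects, and Côté and Wang (2026), on the probability of a large treatment effect. These concern bounds rather than dosage decisions. Proposition 1(a) below applies the coupling method of Strassen (1965) and Kamae, Krengel, and O'Brien (1977). The recursion in Section 4.2 uses the least-element idea of Cottle and Veinott (1972). That a finite minimax problem can be written as some linear program is standard. What is new here is the structure of the program and its solution.

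## 2. The Dosage-Choice Problem

A patient given dose $t\in\{0,\ldots,T\}$ has outcome $y(t)=(d(t),e(t))$. Here $d\in\{0,\ldots,\bar d\}$ is the grade of disease and $e\in\{0,\ldots,\bar e\}$ is the grade of AE. The *binary model* of Manski (2023) has $\bar d=\bar e=1$. Let $p_t$ be the population distribution of $y(t)$.

As in that paper, the mean welfare $u(y)$ of each outcome is known and does not depend on which patients experience it. Mean cost $g(t)$ is also known. Gross and net welfare at dose $t$ are

$$m(t)=\sum_y u(y)p_t(y),\qquad \omega(t)=m(t)-g(t).$$

A trial with $K\ge1$ arms $t_1<\cdots<t_K$ reveals $p^k=p_{t_k}$, and hence $m_k=m(t_k)$. I ignore sampling imprecision. A *best arm* is one attaining $\omega^*=\max_{1\le k\le K}[m_k-g(t_k)]$.

Let $P$ be the identification region for $(p_0,\ldots,p_T)$. An *allocation* $\delta$ is a probability distribution on doses. Its maximum regret is

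$$R(\delta)=\max_{P}\ \max_{\tau}\Big[\omega(\tau)-\sum_t\delta(t)\omega(t)\Big].\tag{1}$$

I call $\tau$ the *target dose*. The planner minimizes $R$ over all allocations. The clinician minimizes $R(t)$, the maximum regret of giving everyone dose $t$.

The following conditions are used only where stated.

*Increasing Cost* (G): $g$ is weakly increasing.

*Supermodular Welfare* (S): $u$ is weakly decreasing in $d$ and $e$, and $u(d,e)+u(d',e')\ge u(d,e')+u(d',e)$ whenever $d\le d'$ and $e\le e'$.

*Anchored Design* (A): Either $t_1=0$ or $u(\bar d,0)-g(0)\le\omega^*$.

Condition (S) says that relief from disease is worth at least as much when AEs are milder. It holds if $u$ is the sum, product, or minimum of nonnegative decreasing scores for $d$ and $e$. Condition (A) holds if the trial has a placebo arm, or if some arm does as well as leaving the worst grade of disease untreated.

## 3. Identification with Monotone Dose Response

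### 3.1. Monotone Dose Response

Write $(d,e)\preceq(d',e')$ if $d\ge d'$ and $e\le e'$. I assume throughout that $y(s)\preceq y(t)$ for every patient whenever $s<t$. In the binary model these are Manski's assumptions (ME) and (MT).

For distributions, write $p\preceq p'$ if there is a *monotone coupling*, that is, random outcomes $y\preceq y'$ with laws $p$ and $p'$. By Strassen's theorem, this holds exactly when $p(Z)\le p'(Z)$ for every set $Z$ that is closed upward under $\preceq$.

In the binary model the couplings can be listed. Abbreviate $(d,e)$ as $de$. Let $\Delta_d$, $\Delta_e$, and $\Delta_*$ be the increases, from $p$ to $p'$, in the probabilities of $\{d=0\}$, $\{e=1\}$, and $\{01\}$. Let $f$ and $f'$ be the probabilities of the moves $11\to01$ and $00\to01$. The marginals determine the remaining moves:

| Move | Probability | Move | Probability |
|---|---|---|---|
| $10\to11$ | $p'(11)-p(11)+f$ | $11\to11$ | $p(11)-f$ |
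| $10\to00$ | $p'(00)-p(00)+f'$ | $00\to00$ | $p(00)-f'$ |
| $10\to01$ | $\Delta_*-f-f'$ | $01\to01$ | $p(01)$ |
| $10\to10$ | $p'(10)$ | | |

Put $f_L=[p(11)-p'(11)]_+$ and $f'_L=[p(00)-p'(00)]_+$. The monotone couplings correspond to the solutions of

$$f_L\le f\le p(11),\qquad f'_L\le f'\le p(00),\qquad f+f'\le\Delta_*.\tag{2}$$

When solutions exist, the largest values of $f$ and $f'$ are $f_U=\min\{p(11),\Delta_*-f'_L\}$ and $f'_U=\min\{p(00),\Delta_*-f_L\}$.

### 3.2. Identification with Limited Trial Evidence

Add fictitious arms $t_0=-1$ and $t_{K+1}=T+1$, at which all patients have outcomes $(\bar d,0)$ and $(0,\bar e)$ respectively. These impose no restriction and cannot be prescribed. They define $p^0,p^{K+1},m_0$, and $m_{K+1}$.

For $k=0,\ldots,K$, the *gap* $J_k$ is the set of doses strictly between $t_k$ and $t_{k+1}$. Let $L_k$ and $U_k$ be the smallest and largest means of $u$ over distributions $p$ with $p^k\preceq p\preceq p^{k+1}$. Define the nonnegative numbers

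$$A_k=U_k-m_k,\qquad B_k=U_k-m_{k+1},\qquad C_k=m_k-L_k.$$

*Proposition 1*:

(a) $P$ comprises the sequences $p_0\preceq\cdots\preceq p_T$ with $p_{t_k}=p^k$ for $k=1,\ldots,K$. It is nonempty exactly when $p^1\preceq\cdots\preceq p^K$, and it is a Cartesian product across gaps.

(b) In the binary model, $p_t\preceq p_{t+1}$ exactly when the probabilities of $\{d=0\}$, $\{e=1\}$, and $\{01\}$ weakly rise and that of $\{10\}$ weakly falls.

(c) For $t\in J_k$, the sharp bounds on $m(t)$ are $[L_k,U_k]$. Either bound can be attained at all doses of the gap at once.

(d) Let $u(d,e)=-\varphi(d)-\psi(e)$ with $\varphi$ and $\psi$ weakly increasing. Then the joint region for $(m(t),\,t\in J_k)$ comprises all vectors that, with end values $m_k$ and $m_{k+1}$, satisfy

$$\sum_{t=t_k}^{t_{k+1}-1}|m(t+1)-m(t)|\le A_k+B_k.$$

*Proof*: (a) Necessity is immediate. Conversely, take a monotone coupling for each pair of adjacent doses and use its conditional distributions as the transition kernel of a Markov chain. The paths of the chain are monotone and have the required marginals.

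(b) System (2) is solvable exactly when $f_L+f'_L\le\Delta_*$. Expanding the two positive parts gives the four inequalities.

(c) Hold $p_t$ constant on the gap and apply (a).

(d) Here $A_k$ is the fall in $E\varphi(d)$ across the gap and $B_k$ is the rise in $E\psi(e)$. Necessity follows because $m$ is a difference of two increasing sequences with these total rises.

Conversely, the inequality implies that the increments of $m$ can be written as $a_t-b_t$, with $a_t,b_t\ge0$ summing to $A_k$ and $B_k$. Couple the end outcomes monotonically. Independently of those outcomes, let each patient's $d$ jump to its end value at step $t$ with probability $a_t/A_k$, and let $e$ do so with probability $b_t/B_k$. If a denominator is zero, any timing serves. This yields the given $m$. □

I henceforth suppose $P$ is nonempty. Let $\omega_L(t)$ and $\omega_U(t)$ be the sharp bounds on net welfare. They coincide at an arm, and they equal $L_k-g(t)$ and $U_k-g(t)$ in gap $J_k$.

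### 3.3. Least Favorable Response Profiles

A *profile* for gap $k$ is the triple $h=(h_1,h_2,h_3)$ of means of $u$ under three distributions that form a $\preceq$-chain between $p^k$ and $p^{k+1}$. Its entries will represent welfare below, at, and above a target dose. Regret will depend on the profile through

$$\Phi(h)=\alpha_1(h_2-h_1)+\alpha_3(h_2-h_3)+(\alpha_2-\alpha_1-\alpha_3)h_2,\tag{3}$$

where $\alpha_1,\alpha_3\ge0$ and $\alpha_2\ge\alpha_1+\alpha_3$.

Call a profile *peaked* if $h_1\le\min(m_k,h_2)$ and $h_3\le h_2$. Call a finite set $H_k$ of peaked profiles *sufficient* if it contains a maximizer of (3), over all profiles, for every such $\alpha$.

A sufficient set always exists. Given any profile, replace its first distribution by whichever of $p^k$, the first, and the second has the smallest mean. Replace the third by the second if this lowers the mean. The result is peaked, and $\Phi$ has not fallen. The peaked profiles form a polytope, so its vertices suffice. Their number is bounded in terms of $\bar d$ and $\bar e$ alone.

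In the leading cases, one or three profiles are enough.

*Proposition 2*:

(a) Under (S), the single profile $(m_k,U_k,m_{k+1})$ is sufficient.

(b) In the binary model, let $u$ be weakly decreasing. Put $a=u(00)-u(10)$, $b=u(10)-u(11)$, and $\gamma=u(00)+u(11)-u(10)-u(01)$. Apply the notation of Section 3.1 to $(p^k,p^{k+1})$. Then

$$U_k=m_k+a\Delta_d-\min(\gamma f_L,\gamma f_U),\qquad L_k=m_k-b\Delta_e-\max(\gamma f'_L,\gamma f'_U).$$

If $\gamma\ge0$, then (S) holds. If $\gamma<0$, put $\chi=\Delta_*-f_U-f'_L$. Then these three profiles are sufficient:

$$(m_k,\ U_k,\ m_{k+1}),$$
$$(m_k-\chi b,\ U_k-\chi(b+\gamma),\ m_{k+1}),$$
$$(m_k,\ U_k-\chi a,\ m_{k+1}-\chi(a-\gamma)).$$

*Proof*: (a) Realize a profile by random outcomes $y^0\preceq y^1\preceq y^2\preceq y^3\preceq y^4$, where $y^0$ and $y^4$ have laws $p^k$ and $p^{k+1}$. Using first monotonicity and then supermodularity of $u$,

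$$u(y^2)-u(y^1)\le u(d^4,e^1)-u(d^0,e^1)\le u(d^4,e^0)-u(y^0),$$
$$u(y^2)-u(y^3)\le u(d^3,e^0)-u(d^3,e^4)\le u(d^4,e^0)-u(y^4).$$

The outcome $(d^4,e^0)$ lies between $y^0$ and $y^4$, so its mean welfare is at most $U_k$. Hence $h_2-h_1\le A_k$, $h_2-h_3\le B_k$, and $h_2\le U_k$. The stated profile is feasible and attains all three bounds.

(b) Between given end outcomes, a patient's best outcome is $(d^4,e^0)$ and worst is $(d^0,e^4)$. Their mean welfare levels are $m_k+a\Delta_d-\gamma f$ and $m_k-b\Delta_e-\gamma f'$. Optimizing over (2) gives $U_k$ and $L_k$.

Now let $\gamma<0$. For a given coupling, maximize $\Phi$ patient by patient, writing $\Phi(y^1,y^2,y^3)$ for its value at the three welfare levels. If only $d$ changes, the triple (start, end, end) maximizes each term of (3). If only $e$ changes, (start, start, end) does so.

For a patient moving $10\to01$, choose $y^2$ and then the worst compatible $y^1$ and $y^3$. This gives $(10,00,01)$, $(11,01,01)$, $(10,10,11)$, or $(11,11,11)$. The last is no better than the third. Let $\Phi^*$ be the largest of the first three values.

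By the table in Section 3.1, raising $f'$ changes the total at rate

$$\Phi(10,00,00)+\Phi(00,00,01)-\Phi(00,00,00)-\Phi^*=\Phi(10,00,01)-\Phi^*\le0.$$

Raising $f$ changes it at rate

$$\Phi(10,10,11)+\Phi(11,01,01)-\Phi(11,11,11)-\Phi^*.$$

This rate is $-\gamma\alpha_2$, $(\alpha_2-\alpha_1)b$, or $(\alpha_2-\alpha_3)(a-\gamma)$, according to which triple attains $\Phi^*$. All three are nonnegative. So the coupling $(f_U,f'_L)$ is optimal. Under it a fraction $\chi$ moves $10\to01$, and the three triples for these patients give the three stated profiles. Each is peaked, because every patient's triple is. □

## 4. Dosage Choice with Monotone Dose Response

### 4.1. Maximum Regret

Number the doses of a nonempty gap $j=1,\ldots,n$, and write $g_j=g(t_k+j)$. Given an allocation, let $S_j$ be the fraction of the population assigned to doses $j,\ldots,n$ of that gap, with $S_{n+1}=0$. I omit the subscript $k$ when one gap is under discussion. For $h\in H_k$, define

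$$\Gamma_j(h)=h_2-g_j-(h_1-L_k)S_1-(h_2-h_1)S_j+(h_2-h_3)S_{j+1}.\tag{4}$$

Let $v(\delta)$ be the largest of $\omega^*$ and all the numbers $\Gamma_j(h)$, taken over all gaps.

*Proposition 3*: For any welfare function, cost function, and trial design,

$$R(\delta)=v(\delta)-\sum_t\delta(t)\omega_L(t).\tag{5}$$

Hence an exact MMR allocation is found by minimizing $v-\sum_t\delta(t)\omega_L(t)$ over $(\delta,v)$, subject to $v\ge\omega^*$ and all the constraints $v\ge\Gamma_j(h)$. For fixed $\bar d$ and $\bar e$, this linear program has $O(T)$ variables and $O(T)$ nonzero coefficients.

*Proof*: Fix the target $\tau$ in (1). By Proposition 1, every gap not containing $\tau$ can be placed at its lower bound. If $\tau$ is an arm, the resulting regret is $\omega(\tau)-\sum_t\delta(t)\omega_L(t)$.

Suppose $\tau$ is dose $j$ of gap $k$. Replace all the distributions in the gap below $\tau$ by the one among them with the smallest mean, and do the same above $\tau$. The chain remains ordered and regret does not fall. So it suffices to consider profiles, each of which is feasible. A profile gives regret $\Gamma_j(h)-\sum_t\delta(t)\omega_L(t)$. Up to a constant, this is (3) with $\alpha_1=S_1-S_j$, $\alpha_2=1-\delta(\tau)$, and $\alpha_3=S_{j+1}$. Hence $H_k$ contains a maximizer.

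For the last claim, use the $S_j$ as variables. Each constraint $v\ge\Gamma_j(h)$ then involves at most four of the variables. □

Applying (5) to single doses solves the clinician's problem. At an arm, $R(t)=\max_\tau\omega_U(\tau)-\omega(t)$. Under (S) and (G), the maximum regret of dose $j$ in gap $k$ is

$$\max\Big\{0,\ \ \max_{\tau\notin J_k}\omega_U(\tau)-L_k+g_j,\ \ A_k-(g_{j+1}-g_j),\ \ B_k+g_j-g_1\Big\}.\tag{6}$$

The third term is omitted if $j=n$, and the fourth if $j=1$. Without (S), replace $A_k$ and $B_k$ by the largest values of $h_2-h_1$ and $h_2-h_3$ on $H_k$.

### 4.2. Public-Health Allocation with General Welfare

Assume (G) and (A). Together they give

$$m_k-g(t)\le\omega^*\quad\text{for all }k\text{ and all }t\in J_k.\tag{7}$$

If $h_1=h_2$, then $\Gamma_j(h)\le h_2-g_j\le m_k-g_j\le\omega^*$. So only the profiles in $H_k^+=\{h\in H_k:h_1<h_2\}$ matter. For these, $\Gamma_j(h)\le v$ is a lower bound on $S_j$.

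This suggests working downward from the top of each gap, assigning as few patients as possible to the high doses. For a gap mass $\mu$ and a *level* $v$, put $F_{n+1}=0$ and

$$F_j(\mu,v)=\max\Big\{F_{j+1},\ \max_{h\in H_k^+}\frac{h_2-g_j-v-(h_1-L_k)\mu+(h_2-h_3)F_{j+1}}{h_2-h_1}\Big\}.\tag{8}$$

The coefficients on $F_{j+1}$ are nonnegative. By induction, each $F_j$ is convex in $(\mu,v)$ and weakly decreasing in each of the quantities $v+(h_1-L_k)\mu$.

Hence $\mu=F_1(\mu,v)$ has a unique root $\mu_k(v)\ge0$. It is the smallest $\mu$ with $F_1(\mu,v)\le\mu$. It is therefore convex, continuous, and weakly decreasing in $v$, and it vanishes for large $v$.

Let $M(v)=\sum_k\mu_k(v)$, and let $I$ be the closed half-line $\{v\ge\omega^*:M(v)\le1\}$. For $v\in I$, let $\delta_v$ be the allocation that has $S_j=F_j(\mu_k(v),v)$ in each gap and assigns the remaining $1-M(v)$ to a best arm. Define

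$$V(v)=v-\sum_t\delta_v(t)\omega_L(t),\qquad N(v)=v+\sum_kC_k\mu_k(v).$$

*Proposition 4*: Let (G) and (A) hold, with $u$ arbitrary. The MMR value is $\min_{v\in I}V(v)$, and $\delta_v$ is an MMR allocation for every minimizer $v$. Moreover, let $v_0$ be the largest minimizer on $I$ of the convex function $N$. Then $V$ attains its minimum on $[v_0,\infty)$, where it is a convex function of the strictly increasing variable $N(v)$.

*Proof*: By construction $v(\delta_v)\le v$, so $R(\delta_v)\le V(v)$. The function $V$ is continuous and equals $v-\omega^*$ for large $v$, so it attains its minimum.

For the converse, take any $\delta$ and any $v\ge v(\delta)$. Backward induction gives $S_{kj}\ge F_{kj}(S_{k1},v)$ in every gap. In particular, $S_{k1}\ge\mu_k(v)$.

Put $c_{k1}=\omega^*-m_k+g_1$ and $c_{kj}=g_j-g_{j-1}$ for $j\ge2$. These are nonnegative by (7) and (G). Put $\theta=v+\sum_kC_kS_{k1}$. Summation by parts gives

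$$v-\sum_t\delta(t)\omega_L(t)\ \ge\ \theta-\omega^*+\sum_{k,j}c_{kj}S_{kj},\tag{9}$$

with equality if the only arm used is a best arm.

Since $N(v)\le\theta$ and $N$ is continuous and unbounded above, some $v'\ge v$ has $N(v')=\theta$. Take any such $v'$ and write $\mu'_k=\mu_k(v')$. Then $\mu'_k\le S_{k1}$ for all $k$, so $v'\in I$. Every peaked profile has $h_1-L_k\le C_k$. Therefore

$$v'-v=\sum_lC_l(S_{l1}-\mu'_l)\ \ge\ (h_1-L_k)(S_{k1}-\mu'_k).$$

It follows that $F_{kj}(\mu'_k,v')\le F_{kj}(S_{k1},v)\le S_{kj}$. The pair $(\delta_{v'},v')$ has the same $\theta$ as $(\delta,v)$, so (9) yields

$$V(v')\le v-\sum_t\delta(t)\omega_L(t).\tag{10}$$

Taking $v=v(\delta)$ gives $V(v')\le R(\delta)$, which proves the first assertion.

If $v\in I$ and $v<v_0$, some $v'\ge v_0$ has $N(v')=N(v)$. Then (10), applied to $(\delta_v,v)$, gives $V(v')\le V(v)$. Finally, take a convex combination of two pairs $(\delta_v,v)$ with levels at least $v_0$. It satisfies $v\ge v(\delta)$, because $v(\cdot)$ is convex, and its $\theta$ is the same combination of the two values of $N$. Now (10) is the asserted convexity. □

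*Designs That Are Not Anchored*: If (A) fails, (7) can fail only in $J_0$, and one more scalar suffices. Treat the mass $\mu_0$ of $J_0$ as a parameter. In that gap set $S_1=\mu_0$ and $S_j=F_j(\mu_0,v)$ for $j\ge2$. Fill the other gaps as in $\delta_v$ and give the remainder to a best arm. Under (G), some MMR allocation has this form.

To see this, start from any $\delta$, keep its $\mu_0$, and repeat the proof with $J_0$ omitted from $\theta$ and $N$. Since $v'\ge v$, the new $S_j$ in $J_0$ are no larger than the old ones for $j\ge2$. So dose 0 keeps nonnegative mass, and neither $\Gamma_1(h)$ nor the contribution of $J_0$ to (9) rises. For $j\ge2$, (8) gives $\Gamma_j(h)\le v'$ if $h_1<h_2$, while $\Gamma_j(h)\le\Gamma_1(h)$ if $h_1=h_2$. Thus maximum regret does not rise.

### 4.3. Public-Health Allocation in Closed Form

Now add (S), so that each gap has the one profile $(m_k,U_k,m_{k+1})$. A gap with $A_k=0$ receives no patients and can be dropped. In each other nonempty gap, put $r=B/A$, with $r^0=1$ even if $r=0$. For $i=1,\ldots,n$, define

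$$s_i=1+r+\cdots+r^{i-1},\qquad D_i=A+Cs_i,$$

$$v_i=U-g_1-\frac1A\sum_{l<i}D_l(g_{l+1}-g_l),\qquad \kappa_i=\frac1{D_i}\sum_{j\le i}r^{i-j}(\omega^*-L+g_j).$$

Set $v_{n+1}=-\infty$ and $\kappa_0=0$. Dose $i$ comes into use when the level falls below $v_i$. Between $v_i$ and $v_{i+1}$, patients are added to doses $1,\ldots,i$ in geometric proportions. The amount added to dose $i$ in this range is

$$\xi_i(v)=\frac{(v_i-v)_+-(v_{i+1}-v)_+}{D_i}.$$

*Proposition 5*: Let (S), (G), and (A) hold. Define

$$M(v)=\sum_{k,i}s_{ki}\,\xi_{ki}(v),\qquad \kappa(v)=\sum_{k,i:\ v_{ki}>v}(\kappa_{ki}-\kappa_{k,i-1}),$$

$$v^*=\min\{v\ge\omega^*:\ M(v)\le1,\ \kappa(v)\le1\}.$$

An MMR allocation assigns to dose $t_k+j$ in gap $k$ the fraction

$$\delta^*(t_k+j)=\sum_{i\ge j}r_k^{\,i-j}\,\xi_{ki}(v^*),\tag{11}$$

and assigns the remaining $1-M(v^*)$ to a best arm. The MMR value is

$$v^*-\omega^*+\sum_{k,i}(\kappa_{ki}-\kappa_{k,i-1})(v_{ki}-v^*)_+.\tag{12}$$

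*Proof*: Fix $v$ and a gap, and put $\delta_j=\sum_{i\ge j}r^{i-j}\xi_i(v)$, with $\delta_{n+1}=0$. I first show that these are the fractions assigned by $\delta_v$. By (4),

$$E_j\equiv\Gamma_j-v=U-g_j-v-CS_1-AS_j+BS_{j+1}.$$

Recursion (8) with $\mu=S_1$ says that $E_j\le0$, with equality when $\delta_j>0$. Its solution is unique, so it suffices to check these conditions.

We have $A\delta_j-B\delta_{j+1}=A\xi_j$. Summing over $j$ gives $AS_1-BS_2=A\sum_i\xi_i$. Also $S_1=\sum_is_i\xi_i$. Therefore

$$E_1=v_1-v-\sum_iD_i\xi_i=(v_1-v)-(v_1-v)_+,$$
$$E_{j+1}-E_j=A\xi_j-(g_{j+1}-g_j).$$

The first expression is at most zero, with equality if $v\le v_1$. Since $\xi_j\le(v_j-v_{j+1})/D_j=(g_{j+1}-g_j)/A$, the second is at most zero, with equality if $v\le v_{j+1}$. Thus $E_j\le0$ for all $j$. If $\delta_j>0$, then $v<v_j\le\cdots\le v_1$, so $E_j=0$.

It follows that $M$ agrees with its definition in Section 4.2, and

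$$V(v)=v-\omega^*+\sum_{k,i}\kappa_{ki}D_{ki}\,\xi_{ki}(v).$$

Summation by parts turns this into (12), with $v$ in place of $v^*$.

Next, $\kappa_i$ is weakly increasing in $i$. It is the product of two nonnegative factors. The first, $s_i/(A+Cs_i)$, is weakly increasing. The second is a weighted average of $\omega^*-L+g_j$ over $j\le i$. These numbers are nonnegative by (7) and increasing by (G). Passing from $i$ to $i+1$ mixes the previous average with a weakly larger term.

Hence $V$ is convex, with right derivative $1-\kappa(v)$. Its minimum on $I$ is attained at the smallest $v\in I$ with $\kappa(v)\le1$. Proposition 4 completes the proof. □

The level $v^*$ is $\omega^*$, one of the $v_{ki}$, or a root of the piecewise linear equation $M(v)=1$. Given the gap summaries, sorting the $v_{ki}$ yields the allocation in $O(T\log T)$ arithmetic operations. In each gap, the doses used are consecutive and begin with the lowest.

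When $T=2$ and dose 1 is untested and ambiguous, $v^*=\omega^*$. Then (11) reduces to Manski's formula $[\omega_U(1)-\omega^*]/[\omega_U(1)-\omega_L(1)]$. The following case has an equally simple solution for every $T$.

*Corollary*: Let the trial have arms $0$ and $T\ge2$. Let welfare be additive as in Proposition 1(d), let cost be constant, and let $A,B>0$. An MMR allocation is proportional to $(A/B)^t$ on $\{1,\ldots,T\}$ if $A\ge B$, and on $\{0,\ldots,T-1\}$ if $A\le B$. The MMR value is

$$AB\,\frac{A^{T-1}-B^{T-1}}{A^T-B^T},$$

read as $A(T-1)/T$ if $A=B$.

*Proof*: Normalize cost to zero and extend the definition of $s_i$ to $i=T$. Here $n=T-1$, $C=B$, every $v_i$ equals $U$, and $D_n=As_T$. Also $U-\omega^*=\min(A,B)$ and $\omega^*-L=\max(A,B)$. So

$$M(\omega^*)=\min(1,r)\frac{s_{T-1}}{s_T}\le1,\qquad \kappa(\omega^*)=\max(1,r)\frac{s_{T-1}}{s_T}\le1.$$

Thus $v^*=\omega^*$. Now (11) gives the allocation, and (12) equals $Bs_{T-1}/s_T$. □

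#### 4.3.1. Numerical Illustrations

I use the welfare function and trial findings of Manski (2023, Section 4.2.2), but place three untested doses between the arms rather than one. Thus $T=4$, the arm means are $0.4375$ and $0.6458$, and $[L,U]=[0.2708,0.8125]$. Hence $A=3/8$ and $B=C=1/6$.

*$g(t)=0$*: The MMR allocation to doses $(0,\ldots,4)$ is $(0,\ 0.051,\ 0.114,\ 0.257,\ 0.578)$, with value $0.158$. The clinician chooses $t=4$, with value $0.167$.

*$g(t)=0.05t$*: The levels $v_i$ are $(0.7625,\ 0.6903,\ 0.6082)$, and the $\kappa_i$ are $(0.415,\ 0.609,\ 0.758)$. Since $M(\omega^*)=0.737$, we have $v^*=\omega^*=0.4458$. The MMR allocation is $(0,\ 0.242,\ 0.245,\ 0.250,\ 0.263)$, with value $0.203$. The clinician chooses $t=4$, with value $0.317$.

In the second case, treating the three intervals as unrelated would overstate the planner's MMR value as $0.284$.

### 4.4. The Gain from Diversification

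The planner can always do as well as the clinician. The next result limits the planner's advantage, however many doses are available.

*Proposition 6*: Under (S), (G), and (A),

$$\min_tR(t)\le2\min_\delta R(\delta).$$

The constant 2 cannot be lowered.

*Proof*: Suppose $R(t)>\rho>0$ for every $t$. It suffices to show that $R(\delta)\ge\rho/2$ for every $\delta$.

The best arm has positive regret, so $\omega_U$ is maximized at the first dose of some gap $J_k$. Number the doses of this gap $1,\ldots,n$, and let option 0 stand for all other doses. Let $\delta_j$ be the mass on option $j$. Put

$$z_0=0,\qquad z_j=\omega^*-m_k+g_j,\qquad o=\max_{\tau\notin J_k}\omega_U(\tau)-\omega^*+C.$$

Then $o\ge0$, and the $z_j$ weakly increase. For $0\le j\le n$ and $1\le i\le n$, define

$$X(0,j)=z_j+o\,1[j>0],\qquad X(i,j)=z_j-z_i+A\,1[j<i]+B\,1[j>i].$$

Every row gives a lower bound $R(\delta)\ge\sum_j\delta_jX(i,j)$. For row 0, take as target the dose outside $J_k$ with the largest $\omega_U$. For row $i\ge1$, take target $i$ and note that $\omega_L\le\omega^*$ at all doses. By (6), the largest entry of column $j\ge1$ is the maximum regret of dose $j$. The largest entry of column 0 is that of the best arm. So every column has an entry above $\rho$.

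Let $q$ be the first column with $X(\sigma,q)>\rho$ for some $\sigma<q$. It exists because column $n$ qualifies. We may take $\sigma\in\{0,1\}$. For $j<q$, minimality of $q$ gives $z_j\le\rho$ and $X(j+1,j)>\rho$. That is,

$$z_{j+1}-z_j<A-\rho\qquad(j<q).\tag{13}$$

In particular, $z_q<A$.

Put $E=z_q-z_\sigma$. Give row $i$ weight $\pi_i=(z_i-z_{i-1})/A$ for $\sigma<i\le q$, and give row $\sigma$ the remaining weight $\pi_\sigma=1-E/A>0$. Let $Z=E-\sum_i\pi_i(z_i-z_\sigma)$. By (13),

$$A\sum_i\pi_i(z_i-z_\sigma)=\frac{E^2}{2}+\frac12\sum_{\sigma<i\le q}(z_i-z_{i-1})^2\le\frac{E(E+A-\rho)}2.$$

This rearranges to $Z\ge\rho/2-\pi_\sigma(\rho-E)/2$.

I claim that the weighted average of column $j$ is at least $Z+\pi_\sigma(\rho-E)_+\,1[j\ne\sigma]$.

- For $j\ge\sigma$, the terms $z_j-z_i+A\,1[j<i]$ average to $Z+z_j-z_q+(z_q-z_j)_+\ge Z$. When $j>\sigma$, row $\sigma$ has the further nonnegative term $o$ or $B$, which equals $X(\sigma,q)-E>\rho-E$.
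- For $j=0$ and $\sigma=1$, the average is $Z+A-z_q$. Here $A-z_q$ is positive and equals $(A-z_1)-E>\rho-E$.

If $\delta_\sigma\le1/2$, the claim gives $R(\delta)\ge Z+\pi_\sigma(\rho-E)_+/2\ge\rho/2$. If $\delta_\sigma>1/2$, use row $\sigma+1$ alone. Its entries are nonnegative because $z_{\sigma+1}<A$, and $X(\sigma+1,\sigma)>\rho$. Again $R(\delta)\ge\rho/2$.

For sharpness, take $T=2$ and $A=B$ in the Corollary. Every single dose has maximum regret $A$, while the planner attains $A/2$. □

## 5. Discussion

With supermodular welfare, two numbers per gap, $L_k$ and $U_k$, together with the arm means, carry all the information in the trial that matters for regret. Adding doses or severity grades does not change the form of the solution. The closed form does rely on (S), (G), and (A). Without them I have given an exact recursion or linear program, rather than a formula.

Proposition 1 also gives sharp bounds with observational data, which Manski (2023) left open. Patients who received dose $s$ constitute a one-arm trial at $s$ for their own subpopulation. Monotonicity places no restriction across subpopulations. The sharp region for the population therefore comprises all mixtures of elements of the one-arm regions, weighted by the observed dose frequencies. Sharp bounds on $m(t)$ are the same weighted averages of the one-arm bounds. This is the reasoning that Manski (1997) used for scalar outcomes.

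I have not addressed finite-sample MMR decisions. Proposition 1 indicates one difficulty with simply substituting sample frequencies. They need not satisfy $p^1\preceq\cdots\preceq p^K$, and the estimated region is then empty. Estimates should respect this order before the formulas are applied.

Choice among regimens that differ in dose, schedule, and duration also remains open. Regimens are only partially ordered, whereas the factorization across gaps and recursion (8) both use a total order on treatments.
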